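# A short proof of Wolpert's expansion of the Weil–Petersson curvature tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Wolpert's expansion of the Weil–Petersson curvature tensor on gradients of geodesic-length functions, and of his lower bound for sectional curvature in terms of the systole. The proof uses an area count for disjoint discs, one exact resolvent identity, and Parseval's formula. It improves the lower bound to $-3/(\pi\Lambda)-C$, where $\Lambda$ is the systole and $C$ is absolute. One clause of the original statement, an $O(\epsilon^4)$ bound for mixed planes, is false as stated. We prove that the correct order is $\epsilon^2$.

## 1. Results

Let $X$ be a complete hyperbolic surface of genus $g$ with $n$ cusps. The tangent space to Teichmüller space at $X$ consists of the harmonic Beltrami differentials $\mu=\bar\varphi/ds^2$, where $\varphi$ is a holomorphic quadratic differential with at most simple poles at the cusps. Put
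$$\langle\mu,\nu\rangle=\int\mu\bar\nu,\qquad \|\mu\|^2=\langle\mu,\mu\rangle .$$
Unmarked integrals are over $X$ with respect to hyperbolic area.

We use the normalization of [W12]. The Riemannian metric is $\operatorname{Re}\langle\ ,\ \rangle$, and the associated Hermitian form is $\langle\!\langle\ ,\ \rangle\!\rangle=\frac12\langle\ ,\ \rangle$. Write $R$ for the complexified curvature tensor and $K(\mu,\nu)$ for the sectional curvature of the real plane spanned by $\mu,\nu$. For a simple closed geodesic $\alpha$ of length $\ell_\alpha$, put $\lambda_\alpha=\operatorname{grad}\ell_\alpha^{1/2}$.

**Theorem 1.** Fix $c_0>0$. Let $\alpha,\beta,\gamma,\delta$ be simple closed geodesics of length at most $c_0$, any two of which are equal or disjoint. In (a)–(d) the implied constants depend only on $c_0$.

**(a)** We have
$$R(\lambda_\alpha,\lambda_\alpha,\lambda_\alpha,\lambda_\alpha)=\frac{3}{16\pi^3\ell_\alpha}+O(\ell_\alpha^2),\qquad K(\lambda_\alpha,i\lambda_\alpha)=-\frac{3}{\pi\ell_\alpha}+O(\ell_\alpha^2).$$

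**(b)** For every tangent vector $\nu$,
$$R(\lambda_\alpha,\lambda_\alpha,\nu,\nu)=\frac{3\,|\langle\!\langle\lambda_\alpha,\nu\rangle\!\rangle|^2}{\pi\ell_\alpha}+O(\ell_\alpha\|\nu\|^2).$$

**(c)** If no three of the four geodesics coincide, then
$$R(\lambda_\alpha,\lambda_\beta,\lambda_\gamma,\lambda_\delta)=O\big((\ell_\alpha\ell_\beta\ell_\gamma\ell_\delta)^{1/2}\big).$$
An evaluation with three entries $\lambda_\alpha$ and one entry $\lambda_\beta$, $\beta\ne\alpha$, is $O((\ell_\alpha\ell_\beta)^{1/2})$.

**(d)** If $\alpha\ne\beta$ and $\xi,\xi'$ are complex numbers of modulus one, then
$$R(\lambda_\alpha,\lambda_\beta,\lambda_\alpha,\lambda_\beta)=O\big(\ell_\alpha^2\ell_\beta^2(\ell_\alpha+\ell_\beta)\big),\qquad K(\xi\lambda_\alpha,\xi'\lambda_\beta)=O(\ell_\alpha\ell_\beta).$$

**(e)** There is an absolute constant $C$ such that, if $X$ has systole $\Lambda$, every sectional curvature at $X$ is at least
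$$-\frac{3}{\pi\Lambda}-C.$$

**Theorem 2.** There are absolute constants $c,\epsilon_0>0$ with the following property. Let $\alpha\neq\beta$ be two boundary geodesics of a pair of pants in $X$ whose third boundary is a cusp or has length at most $1$. If $\ell_\alpha,\ell_\beta\le\epsilon_0$ and $|\xi|=|\xi'|=1$, then
$$R(\lambda_\alpha,\lambda_\alpha,\lambda_\beta,\lambda_\beta)\ge c\,\ell_\alpha\ell_\beta,\qquad K(\xi\lambda_\alpha,\xi'\lambda_\beta)\le-c\,\ell_\alpha\ell_\beta .$$

### Previous results

The expansion is due to Wolpert [W12, Theorem 15 and Corollary 16]. He states the following.

- Part (a), with remainders $O(\ell_\alpha)$.
- Part (b) and the first assertion of (c).
- The bound $O((\ell_\alpha\ell_\beta\ell_\gamma\ell_\delta)^{1/6})$ when the four geodesics are not all equal. This follows from (c).
- The lower bound $-(3+\epsilon)/(\pi\Lambda)-c_{g,n,\epsilon}$ for sectional curvature.
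- For disjoint $\alpha,\beta$ of length at most $\epsilon$, the bound $O(\epsilon^4)$ for three quantities: $R(\lambda_\alpha,\lambda_\beta,\lambda_\alpha,\lambda_\beta)$, $R(\lambda_\alpha,\lambda_\alpha,\lambda_\beta,\lambda_\beta)$, and $K(\xi\lambda_\alpha,\xi'\lambda_\beta)$ with $\xi,\xi'\in\{1,i\}$.

**The last two of these $O(\epsilon^4)$ bounds are false**, by Theorem 2. Parts (c) and (d) replace them by the optimal bound $O(\epsilon^2)$. Theorem 1 contains every other assertion in the list.

Earlier, Huang [H] obtained a lower bound of order $-1/\Lambda$ for fixed topology. Bridgeman and Wu [BW] made a bound of this order independent of topology, with a non-sharp leading constant. For closed surfaces, Wu [Wu] found the order of $K(\lambda_\alpha,i\lambda_\alpha)$ up to factors independent of the genus. For fixed topology, Mazzeo–Swoboda [MS] and Melrose–Zhu [MZ] obtained complete boundary expansions of the metric by much heavier analysis, and [MZ] deduces curvature asymptotics. I know of no proof of the uniform tensor expansion other than that in [W12].

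### What is new

The main contribution is the proof. The argument in [W12] uses Poincaré series estimates weighted by injectivity radius, pairing estimates derived from Riera's formula, an expansion of each gradient in each collar, cut-off approximate solutions, and a case analysis of index patterns. Its systole bound also uses Bers pants decompositions and a comparison of norms obtained by compactness.

Here an area count (Lemma 3) and an exact identity (Lemma 4) give a single estimate (Proposition 6). The evaluations on gradients then follow in a few lines. Parseval's formula (Lemma 7) handles arbitrary tangent vectors.

Part (e), with the sharp coefficient and an absolute additive constant, also appears to be new.

Several ingredients are borrowed. Comparing a series with the Euclidean area of disjoint discs is Poincaré's classical device for theta series. The differential equation in Lemma 4 appears in [W12], which also remarks that the remainder in (a) can be improved. The Cauchy–Schwarz inequality (3) is from [W86]. Estimates like Lemma 7 appear in [W12] and [BW]. The rate in Theorem 2 agrees with Wolpert's later analysis [W19], in which the Green's function loses a factor $\ell$ across each half collar, and I claim no priority for that rate.

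## 2. Standard facts

Besides elementary hyperbolic trigonometry and function theory, we use four classical facts.

**The resolvent** [F, §1]. Let $\Delta\le0$ be the Laplacian and $G=2(2-\Delta)^{-1}$. On the hyperbolic plane $\mathbb H$,
$$Gf(p)=\int_{\mathbb H}k(d(p,q))f(q)\,dA(q),\qquad k(r)=\frac1\pi\sum_{j\ge1}\frac{\operatorname{sech}^{2j}r}{2j+1}.$$
For bounded smooth $f$, this is the unique bounded solution of $(2-\Delta)u=2f$. On $X$, one applies the formula to the lift of $f$. Thus $G$ has a positive symmetric kernel on $X$, and $G1=1$. Also $0\le G\le1$ as an operator on $L^2(X)$.

**The Tromba–Wolpert formula** [T, W86]. In our normalization,
$$R(\mu,\nu,\rho,\sigma)=\frac12\int\mu\bar\nu\,G(\rho\bar\sigma)+\frac12\int\mu\bar\sigma\,G(\rho\bar\nu),\tag{1}$$
$$K(\mu,\nu)=\frac{2\operatorname{Re}R(\mu,\nu,\mu,\nu)-2R(\mu,\mu,\nu,\nu)}{\|\mu\|^2\|\nu\|^2-(\operatorname{Re}\langle\mu,\nu\rangle)^2}.\tag{2}$$

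**Gardiner's formula** [G]. For a geodesic line $A\subset\mathbb H$, choose an upper half-plane coordinate $z=e^{t+i\theta}$ in which $A=i\mathbb R_+$. Put
$$\omega_A=\overline{(dz/z)^2}\big/ds^2,\qquad\text{so that}\qquad |\omega_A|=\sin^2\theta=\operatorname{sech}^2d(\cdot,A).$$
Let $m_\alpha=\sum_A\omega_A$, summed over the lifts of $\alpha$. Then $\operatorname{grad}\ell_\alpha=\frac2\pi m_\alpha$, and hence
$$\lambda_\alpha=\frac{m_\alpha}{\pi\sqrt{\ell_\alpha}}.$$

**The collar theorem** [B, Chapter 4]. Define $w_\alpha$ by $\sinh w_\alpha\sinh(\ell_\alpha/2)=1$. The collar $\mathcal C_\alpha=\{d(\cdot,\alpha)<w_\alpha\}$ is an embedded annulus, and disjoint simple closed geodesics have disjoint collars. In $\mathbb H$, the corresponding strips about distinct lifts are therefore disjoint. Each cusp has an embedded open neighbourhood bounded by a horocycle of length $2$. Primitive closed geodesics of length at most $1$ are simple and pairwise disjoint.

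We control curvature through the symmetric quantity
$$S(\mu,\nu)=\int|\mu|^2\,G|\nu|^2 .$$
Cauchy–Schwarz for the positive measure $G(p,q)\,dA(p)\,dA(q)$ gives
$$\int|\mu_1||\mu_2|\,G(|\mu_3||\mu_4|)\le\sqrt{S(\mu_1,\mu_3)\,S(\mu_2,\mu_4)}.\tag{3}$$
The left side is unchanged when $\mu_3$ and $\mu_4$ are exchanged. Hence $|R(\mu,\nu,\mu,\nu)|$ and $|R(\mu,\mu,\nu,\nu)|$ are both at most $S(\mu,\nu)$, and
$$|K(\mu,\nu)|\le\frac{4S(\mu,\nu)}{\|\mu\|^2\|\nu\|^2-(\operatorname{Re}\langle\mu,\nu\rangle)^2},\qquad K(\mu,i\mu)=-\frac{4S(\mu,\mu)}{\|\mu\|^4}.\tag{4}$$

From now on $\alpha,\beta$ are equal or disjoint, and constants in $O(\cdot)$ and $\lesssim$ depend only on $c_0$. We drop subscripts when only one geodesic is involved.

## 3. The gradient

Define functions on $X$ by summing over the lifts of $\alpha$:
$$P_\alpha=\sum_A|\omega_A|,\qquad Q_\alpha=\sum_A|\omega_A|^2.$$
At most one lift is at distance less than $w_\alpha$ from a given point. Let $\omega_\alpha$ be the corresponding term of $m_\alpha$, with $\omega_\alpha=0$ outside $\mathcal C_\alpha$. Put
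$$s_\alpha=|\omega_\alpha|,\qquad E_\alpha=P_\alpha-s_\alpha .$$
Then $|m_\alpha|\le P_\alpha$ and $|m_\alpha-\omega_\alpha|\le E_\alpha$.

The cyclic cover $\mathbb H/\langle z\mapsto e^\ell z\rangle$ has coordinates $t\in\mathbb R/\ell\mathbb Z$ and $0<\theta<\pi$, with $dA=\csc^2\theta\,dt\,d\theta$. The collar is $\theta_0<\theta<\pi-\theta_0$, where $\sin\theta_0=\tanh(\ell/2)$. In particular $\theta_0\le\ell/2$, and the collar has area $2\ell/\sinh(\ell/2)\le4$. Unfolding $P$ to this cover and integrating powers of $\sin\theta$ gives
$$\int P=\pi\ell,\qquad\int s^2=\frac\pi2\ell+O(\ell^4),\qquad\int s^3=\frac{3\pi}8\ell+O(\ell^6).\tag{5}$$
The middle error is at most $\ell^4/12$ in absolute value, so $\int s^2\ge\ell$ when $\ell\le1$.

**Lemma 3 (area count).** With $L_\alpha=2\sinh(\ell_\alpha/2)$, everywhere on $X$,
$$E_\alpha\le L_\alpha^2,\qquad E_\alpha\sqrt{P_\beta}\le3L_\alpha^2L_\beta .$$

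*Proof.* Use the unit disc model, with the given point $p$ at the origin, and write $w=w_\alpha$. The lifts contributing to $E_\alpha(p)$ are those at distance $d\ge w$ from $p$. For each of them, take the open hyperbolic disc of radius $w$ centred at its point nearest to $p$. These discs are disjoint by the collar theorem. The Euclidean radius of such a disc is
$$\frac12\Big(\tanh\frac{d+w}2-\tanh\frac{d-w}2\Big)=\frac{\sinh w}{\cosh d+\cosh w}\ge\frac{\operatorname{sech}d}{L_\alpha}.$$
Their total Euclidean area is thus at least $\pi E_\alpha(p)/L_\alpha^2$. It is at most $\pi$, which proves the first inequality.

Suppose now that $p$ is at distance $\rho<w_\beta$ from a lift of $\beta$. The hyperbolic disc of radius $w_\beta-\rho$ about $p$ lies in the strip of that lift. It therefore misses all the discs above, even when $\beta=\alpha$. Subtracting its Euclidean area gives
$$\frac{E_\alpha(p)}{L_\alpha^2}\le1-\tanh^2\frac{w_\beta-\rho}2\le4e^{\rho-w_\beta}\le\frac{4\cosh\rho}{\sinh w_\beta}=\frac{2L_\beta}{\sqrt{s_\beta(p)}}.$$
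So $E_\alpha\sqrt{s_\beta}\le2L_\alpha^2L_\beta$ everywhere. Finally, $\sqrt{P_\beta}\le\sqrt{s_\beta}+L_\beta$ by the first inequality. ∎

Since $L_\alpha\lesssim\ell_\alpha$, we have $P_\alpha\lesssim1$. Hence $\int P_\alpha^r\lesssim\ell_\alpha$ for $1\le r\le2$, by (5). The second inequality of Lemma 3 then gives
$$\int E_\alpha P_\beta^2\lesssim\ell_\alpha^2\ell_\beta^2,\qquad\int E_\alpha^2P_\beta^2\lesssim\ell_\alpha^4\ell_\beta^3.\tag{6}$$

**Lemma 4 (resolvent identity).** We have $GQ=\frac12P$. Moreover, pointwise on $X$,
$$|m|^2=s^2+O(EP),\qquad G|m|^2=\tfrac12P+O(\ell^3).$$

*Proof.* On functions of $\theta$, the Laplacian is $\sin^2\theta\,\partial_\theta^2$. Therefore $(2-\Delta)\sin^2\theta=4\sin^4\theta$, which says that $G|\omega_A|^2=\frac12|\omega_A|$ on $\mathbb H$. Summing over the lifts by monotone convergence gives $GQ=\frac12P$.

Next, $\big||m|^2-s^2\big|\le2EP$ and $0\le Q-s^2\le E^2\le EP$. Lemma 3 gives $EP\lesssim\ell^3$, so $|m|^2=Q+O(\ell^3)$. Apply $G$, using its positivity and $G1=1$. ∎

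For a tangent vector $\nu$, the quotient $\nu/\omega_A$ with $A=i\mathbb R_+$ is an antiholomorphic function on the cyclic cover of $\alpha$. Its mean over a circle $\theta=\text{const}$ is therefore a number $a_\alpha(\nu)$ independent of $\theta$. Integrating $\nu\bar\omega_A$ over the whole cover, and then over the collar, gives
$$\langle\nu,m_\alpha\rangle=\frac\pi2\ell_\alpha\,a_\alpha(\nu),\qquad\langle\nu,\omega_\alpha\rangle=a_\alpha(\nu)\int s_\alpha^2.\tag{7}$$

The next estimates are known [R, W08]. We include a proof.

**Lemma 5.** We have $\langle m_\alpha,m_\beta\rangle=\frac\pi2\ell_\alpha\delta_{\alpha\beta}+O(\ell_\alpha^2\ell_\beta^2)$ and $\|m_\alpha\|^2\ge\frac\pi2\ell_\alpha$.

*Proof.* On the geodesic $\beta$ we have $s_\beta=1$, so $E_\alpha\lesssim\ell_\alpha^2\ell_\beta$ there. Thus $a_\beta(m_\alpha)=\delta_{\alpha\beta}+O(\ell_\alpha^2\ell_\beta)$, and (7) gives the first assertion.

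For the second, unfolding along $\alpha$ gives
$$\ell_\alpha\, a_\alpha(m_\alpha)=\ell_\alpha+\sum_B\int_A\frac{\omega_B}{\omega_A}\,ds,$$
where $B$ runs over the other lifts modulo $z\mapsto e^{\ell_\alpha} z$. The endpoints $x_1,x_2$ of $B$ have the same sign. Applying $z\mapsto-1/z$ if necessary, we may take them positive. Rotating the contour to the negative real axis shows that the conjugate of the corresponding term is
$$\int_0^{i\infty}\frac{(x_1-x_2)^2z\,dz}{(z-x_1)^2(z-x_2)^2}=\int_0^\infty\frac{(x_1-x_2)^2x\,dx}{(x+x_1)^2(x+x_2)^2}>0.$$
Hence $a_\alpha(m_\alpha)\ge1$. ∎

## 4. Evaluations on gradients

**Proposition 6.** $\quad S(m_\alpha,m_\beta)=\frac{3\pi}{16}\ell_\alpha\delta_{\alpha\beta}+O(\ell_\alpha^2\ell_\beta^2)$.

*Proof.* By symmetry assume $\ell_\alpha\le\ell_\beta$. Lemma 4 gives
$$S(m_\alpha,m_\beta)=\frac12\int s_\alpha|m_\beta|^2+O\Big(\int E_\alpha P_\beta^2+\ell_\alpha^3\int P_\beta^2\Big).$$
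The error is $O(\ell_\alpha^2\ell_\beta^2)$, by (6) and $\ell_\alpha^3\ell_\beta\le\ell_\alpha^2\ell_\beta^2$.

If $\alpha\ne\beta$, the remaining integrand is supported in $\mathcal C_\alpha$, which has area at most $4$. There it is at most $P_\alpha E_\beta^2\lesssim\ell_\alpha^2\ell_\beta^4$, by Lemma 3.

If $\alpha=\beta$, the integrand is $s^3+O(EP^2)$ by Lemma 4. Apply (5) and (6). ∎

**Proof of Theorem 1(a).** By (1), $R(\lambda,\lambda,\lambda,\lambda)=S(m,m)/(\pi^4\ell^2)$, which gives the first expansion. Proposition 6 and Lemma 5 give
$$\frac{S(m,m)}{\|m\|^4}=\frac3{4\pi\ell}+O(\ell^2).\tag{8}$$
The second expansion follows from (4). ∎

**Proof of Theorem 1(c).** For $\alpha\ne\beta$, Proposition 6 says that
$$S(\lambda_\alpha,\lambda_\beta)\lesssim\ell_\alpha\ell_\beta.\tag{9}$$
Each integral in (1) has two entries outside $G$ and two inside. There are two ways to match the outside entries with the inside ones. If one matching pairs a geodesic with itself, the other does not, because no three coincide. Apply (3) to a matching that pairs only distinct geodesics, and use (9). This proves the first assertion.

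For the second, disjointness of the collars gives
$$P_\alpha P_\beta\le E_\alpha P_\beta+E_\beta P_\alpha\qquad(\alpha\ne\beta).\tag{10}$$
Also $G|m_\alpha|^2\lesssim P_\alpha+\ell_\alpha^3\lesssim1$. So an evaluation with three entries $m_\alpha$ and one entry $m_\beta$ has modulus at most
$$\int P_\alpha P_\beta\,G|m_\alpha|^2\lesssim\int E_\alpha P_\beta+\int E_\beta P_\alpha^2+\ell_\alpha^3\int E_\beta P_\alpha\lesssim\ell_\alpha^2\ell_\beta .$$
Divide by $\pi^4\ell_\alpha^{3/2}\ell_\beta^{1/2}$. ∎

**Proof of Theorem 1(d).** Since $G$ has norm at most one on $L^2$, (10) and (6) give
$$|R(m_\alpha,m_\beta,m_\alpha,m_\beta)|\le\int P_\alpha^2P_\beta^2\lesssim\ell_\alpha^3\ell_\beta^3(\ell_\alpha+\ell_\beta).$$
Dividing by $\pi^4\ell_\alpha\ell_\beta$ gives the first bound.

By Lemma 5, the denominator in (4) for $\xi\lambda_\alpha,\xi'\lambda_\beta$ is at least $(2\pi)^{-2}-O(\ell_\alpha^3\ell_\beta^3)$. So (9) gives the second bound when $\ell_\alpha\ell_\beta$ is below a threshold depending only on $c_0$.

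Above that threshold, $\ell_\alpha$ is bounded below and we need only show $|K|\lesssim1$. Complete $\xi m_\alpha/\|m_\alpha\|$ to an orthonormal basis of the plane. Then (4) gives $|K|\le4\sup|m_\alpha|^2/\|m_\alpha\|^2\lesssim1/\ell_\alpha\lesssim1$. ∎

## 5. Arbitrary tangent vectors

We treat collars and cusps together. On the cyclic cover use the coordinate $\zeta=x+iy$, with $x\in\mathbb R/\mathbb Z$. For a geodesic, $\zeta=(\log z)/\ell$. For a cusp with generator $z\mapsto z+1$, $\zeta=z$. The metric is $h(y)|d\zeta|$, where
$$\frac1h=\frac{\sin\ell y}{\ell}\qquad\text{or}\qquad\frac1h=y,$$
respectively. In both cases $1/h$ is $1$-Lipschitz.

On the boundary of a collar, $h=\ell\coth(\ell/2)\ge2$. So in both cases $\{h<2\}$ embeds in $X$. Call $\{h\le1\}$ the *thin region* of the geodesic or cusp; it is empty if $\ell>1$. On a collar,
$$s\,h^2=\ell^2.\tag{11}$$

**Lemma 7.** There is an absolute constant $C$ such that every tangent vector $\nu$ satisfies
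$$|\nu-a_\alpha(\nu)\omega_\alpha|\le Ch^2\|\nu\|$$
on the thin region of a geodesic $\alpha$, and $|\nu|\le Ch^2\|\nu\|$ on the thin region of a cusp.

*Proof.* Fix a point $\zeta_0=x_0+iy_0$ of the thin region, and put $\tau=1/(2h(y_0))\ge\frac12$. On the band $|y-y_0|<\tau$ we have $1/h>\tau$, so the band embeds in $X$. Write
$$\nu=\overline{f\,d\zeta^2}\big/ds^2,\qquad f=\sum_{j\in\mathbb Z}f_j\,e^{2\pi ij(\zeta-\zeta_0)}.$$
Then $|\nu|=|f|h^{-2}$ and $|\nu|^2dA=|f|^2h^{-2}dx\,dy$. For a geodesic, the term $j=0$ contributes $a_\alpha(\nu)\omega_\alpha$ to $\nu$. For a cusp it vanishes, because $\|\nu\|<\infty$.

For $j\neq0$, Parseval's formula on the band and the inequality $\sinh r\ge r^7/7!$ give
$$\|\nu\|^2\ge\tau^2|f_j|^2\,\frac{\sinh(4\pi|j|\tau)}{2\pi|j|}\ge j^6\tau^9|f_j|^2.$$
At $\zeta_0$, the terms with $j\ne0$ therefore contribute at most $4\tau^{-5/2}\|\nu\|\sum_{j\ne0}|j|^{-3}$. This is at most $Ch(y_0)^2\|\nu\|$, since $h(y_0)\le1$. ∎

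**Proof of Theorem 1(b).** Write $\nu=cm+\eta$ with $\langle\eta,m\rangle=0$. Then $a_\alpha(\eta)=0$ by (7).

On the thin region of $\alpha$, which has area at most $4$, Lemma 7 and (11) give $s|\eta|\lesssim\ell^2\|\eta\|$. Everywhere else $s\le\ell^2$. Hence $\|s\eta\|\lesssim\ell^2\|\eta\|$. By Lemmas 3 and 4, $G|m|^2=\frac12s+O(\ell^2)$, so
$$\big\|\eta\,G|m|^2\big\|\lesssim\ell^2\|\eta\|.$$
Consequently
$$|R(m,m,\eta,\eta)|\le\int|\eta|^2G|m|^2\lesssim\ell^2\|\eta\|^2,$$
$$|R(m,m,\eta,m)|=\Big|\int\eta\bar m\,G|m|^2\Big|\lesssim\ell^2\|\eta\|\,\|m\|.$$
The form $R(m,m,\cdot,\cdot)$ is Hermitian, $c=\langle\nu,m\rangle/\|m\|^2$, and both $\|cm\|$ and $\|\eta\|$ are at most $\|\nu\|$. Using (8), we obtain
$$R(m,m,\nu,\nu)=|c|^2S(m,m)+O(\ell^2\|\nu\|^2)=\frac{3|\langle\nu,m\rangle|^2}{4\pi\ell}+O(\ell^2\|\nu\|^2).$$
Divide by $\pi^2\ell$ and recall that $\langle\!\langle\ ,\ \rangle\!\rangle=\frac12\langle\ ,\ \rangle$. ∎

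**Proof of Theorem 1(e).** Take $c_0=1$, so that all constants are absolute; $C$ may change from line to line. Sums run over the simple closed geodesics of length at most $1$.

Outside the thin regions of these geodesics and of the cusps, the injectivity radius $r$ satisfies $\sinh r\ge\frac12$. Indeed, suppose $\sinh r<\frac12$ at a point. A primitive deck transformation moves a lift of the point by $2r$. It is parabolic, or hyperbolic with $\ell\le2r<1$. The displacement formula gives $\sinh r=h/2$ or $\sinh r=h\sinh(\ell/2)/\ell\ge h/2$, respectively. Thus $h<1$, and the point lies in a thin region.

Let $\mu,\nu$ be an orthonormal basis of a real plane. Put
$$a_\alpha=a_\alpha(\nu),\qquad N_\alpha=\int s_\alpha^2\ge\ell_\alpha,\qquad u=\sum_\alpha|a_\alpha|^2s_\alpha^2 .$$
The $\omega_\alpha$ have disjoint supports, so (7) and Bessel's inequality give
$$\int u=\sum_\alpha|a_\alpha|^2N_\alpha\le1.\tag{12}$$

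We claim that, everywhere on $X$,
$$|\nu|^2\le u+C,\qquad Gu\le\frac12\sum_\alpha|a_\alpha|^2s_\alpha+C.\tag{13}$$
Outside the thin regions, $|\nu|\le C$ by the mean value inequality for holomorphic functions on an embedded disc of fixed radius. In the thin regions of cusps, $|\nu|\le C$ by Lemma 7. In the thin region of $\alpha$, Lemma 7, (11) and (12) give
$$|\nu|^2\le(|a_\alpha|s_\alpha+Ch^2)^2=u+2C|a_\alpha|\ell_\alpha^2+C^2h^4\le u+2C+C^2.$$
This proves the first inequality. The second follows from
$$Gs_\alpha^2\le GQ_\alpha=\tfrac12P_\alpha\le\tfrac12s_\alpha+C\ell_\alpha^2$$
together with $\sum|a_\alpha|^2\ell_\alpha^2\le1$.

Define $b_\alpha$ and $v$ from $\mu$ in the same way. Since $\int|\mu|^2=1$, $\int Gu=\int u\le1$ and $\int v\le1$, the inequalities (13) give
$$S(\mu,\nu)\le\int|\mu|^2Gu+C\le\int v\,Gu+2C\le\frac12\sum_\alpha|a_\alpha|^2|b_\alpha|^2\int s_\alpha^3+3C.$$
By (5),
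$$\frac{1}{2N_\alpha^2}\int s_\alpha^3=\frac3{4\pi\ell_\alpha}+O(\ell_\alpha^2)\le\frac3{4\pi\Lambda}+C.$$
By (12), $\sum|a_\alpha|^2|b_\alpha|^2N_\alpha^2\le1$. Hence $S(\mu,\nu)\le\frac3{4\pi\Lambda}+C$, and (4) completes the proof. ∎

## 6. Proof of Theorem 2

Take $c_0=1$. For $\epsilon_0$ small, both collars have half-width greater than $1$. Lemma 3 then gives $|m_\alpha|\ge\operatorname{sech}^21-L_\alpha^2\ge\frac14$ within distance $1$ of $\alpha$, and likewise for $\beta$.

Let $\ell'\in[0,1]$ be the length of the third boundary. By the right-angled hexagon formula [B, Chapter 2], or its limit when $\ell'=0$, the common perpendicular of $\alpha$ and $\beta$ in the pair of pants has length $d$ with
$$\cosh d=\frac{\cosh(\ell'/2)+\cosh(\ell_\alpha/2)\cosh(\ell_\beta/2)}{\sinh(\ell_\alpha/2)\sinh(\ell_\beta/2)}\lesssim\frac1{\ell_\alpha\ell_\beta}.$$
Lift it to a segment joining lifts $A$ of $\alpha$ and $B$ of $\beta$. Let $U,V$ be the $1$-neighbourhoods of $A,B$, and let $T$ generate the stabilizer of $B$ in the deck group. The quotient $V/\langle T\rangle$ embeds in $X$, and the sets $T^jU$ are pairwise disjoint. By positivity of $k$ and unfolding,
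$$S(m_\alpha,m_\beta)\ge4^{-4}\int_{V/\langle T\rangle}\sum_{j\in\mathbb Z}\int_{T^jU}k(d(p,q))\,dA(q)\,dA(p)=4^{-4}\int_V\int_Uk(d(p,q))\,dA(q)\,dA(p).$$
Restrict the last integral to the unit discs about the two ends of the segment. Since $k(r)\ge\operatorname{sech}^2r/(3\pi)$,
$$S(m_\alpha,m_\beta)\gtrsim\operatorname{sech}^2(d+2)\gtrsim\ell_\alpha^2\ell_\beta^2 .$$

In formula (1) for $R(\lambda_\alpha,\lambda_\alpha,\lambda_\beta,\lambda_\beta)$, the second integral is nonnegative because $G\ge0$ on $L^2$. Therefore
$$R(\lambda_\alpha,\lambda_\alpha,\lambda_\beta,\lambda_\beta)\ge\tfrac12S(\lambda_\alpha,\lambda_\beta)\ge c_1\ell_\alpha\ell_\beta$$
for an absolute constant $c_1>0$.

By Theorem 1(d), the numerator of (2) for $\xi\lambda_\alpha,\xi'\lambda_\beta$ is at most $-2c_1\ell_\alpha\ell_\beta+O(\ell_\alpha^2\ell_\beta^2)$. By Lemma 5, the denominator is $(2\pi)^{-2}+O(\epsilon_0^3)$. Decreasing $\epsilon_0$ proves the bound for $K$. ∎

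Such configurations exist whenever $3g-3+n\ge2$. In any pants decomposition, some pair of pants has two distinct curves of the decomposition on its boundary. Give all the curves length $\epsilon$. By Theorems 1 and 2, both $R(\lambda_\alpha,\lambda_\alpha,\lambda_\beta,\lambda_\beta)$ and $-K(\xi\lambda_\alpha,\xi'\lambda_\beta)$ then have exact order $\epsilon^2$ as $\epsilon\to0$.
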